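\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\umin}{u_{\min}}
\newcommand{\umax}{u_{\max}}
\setlist[enumerate]{label=(\alph*)}

\title{Learning Social Welfare Functions from Linearly Many Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many past decisions does it take to learn a policy maker's social welfare function? For weighted power means over $d$ individuals, with both the weights and the exponent unknown, Pardeshi, Shapira, Procaccia and Singh proved sample complexity bounds of order $d\log d$. We show that the correct order is $d$, with no assumption on the data distribution, both for cardinal welfare values and for pairwise comparisons under the logistic loss. For comparisons under the 0-1 loss we prove bounds of order $d+\log\log(1/\gamma)$ at margin $\gamma$, and $d+\log\log B$ for densities bounded by $B$. These are optimal unless $1/\gamma$ or $B$ is doubly exponential in $d$. With neither a margin nor a density, we obtain the order $d$ for the 0-1 loss only conditionally, from Koiran's real $\tau$-conjecture.
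\end{abstract}

\section{Introduction}

A planner who chooses a policy trades the gains of some people against the losses of others. Suppose that one policy gives two individuals the utilities $(9,1)$ and another gives them $(4,4)$. A planner who averages prefers the first. One who takes the geometric mean prefers the second, and so does one who averages but counts the second individual three times. Weighted power means express both considerations: a weight vector $w$ says how much each individual counts, and an exponent $p$ says how much inequality matters.

Pardeshi et al.~\cite{PSPS} introduced the problem of learning $(w,p)$ from examples. They considered four kinds of data and proved a bound of order $d\log d$ for each, where $d$ is the number of individuals. The family has $d$ real parameters, and for fixed $p$ a comparison is a linear threshold function of $w$, so one may hope for the order $d$. The exponent is not an ordinary parameter, however. Even with known weights it can produce VC dimension of order $\log d$~\cite{PSPS}. With unknown weights, the comparisons are governed by determinants that are sums of up to $2^d d!$ exponentials in $p$, and this count is the source of the extra logarithm.

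\begin{table}[t]
\centering\small
\caption{Sample size needed for small excess risk $\varepsilon$ with unknown weights, omitting constants and the common factor $\varepsilon^{-2}$. The bounds of \cite{PSPS} carry a further factor $\log n$, and ours do not. Here $r=\umax-\umin$ and $\Lambda=\tau_{\max}\log(\umax/\umin)\ge1$. Lower bounds marked $*$ are for learners that output a power mean. The margin row competes with the best margin-$\gamma$ risk.}
\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Information and loss & Bound in \cite{PSPS} & This paper & Lower bound\\
\midrule
Cardinal values, $\ell_2$ & $\umax^2r^2\,d\log d$ & $r^4d$ & $r^4d$\,$^*$\\
Comparisons, 0-1, margin $\gamma$ & $d\log d$ & $d+\log\log(e/\gamma)$ & $d$\\
Comparisons, 0-1, density $\le B$ & $d\log d$ & $d+\log\log(eB)$ & $d$\\
\quad with i.i.d.\ noise $\rho$ & $d\log d/(1-2\rho)^2$ & $(d+\log\log(eB))/(1-2\rho)^2$ & $d/(1-2\rho)^2$\\
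Comparisons, 0-1, unrestricted & $d\log d$ & $d$ (conditional) & $d$\\
Comparisons, logistic & $\Lambda^2d\log d$ & $\Lambda d\log(2\Lambda)$ & $\Lambda d$\,$^*$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contributions.}
Table~\ref{tab} lists the results. For cardinal values we determine the minimax excess risk of proper learning up to an absolute constant, simultaneously in the number of individuals, the sample size and the range of the utilities. For the logistic loss we obtain the optimal dependence on the number of individuals and the sample size. We also reduce the dependence on the temperature from quadratic to nearly linear, which is optimal up to a logarithm.

For the 0-1 loss, we show that the determinants above typically have only polynomially many real zeros, with an exponential tail bound. It follows that a set of $m\ge Cd$ comparisons can be shattered only at a margin that is doubly exponentially small in $m$. This yields the order $d$ at all margins down to $\exp(-2^{d})$, and for all densities bounded by $\exp(2^{d})$.

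We do not determine the exact VC dimension unconditionally. We lower the upper bound from $8(d\log_2d+1)$ to $(1+o(1))\,d\log_2d$, and we prove that the dimension is $\Theta(d)$ if the real $\tau$-conjecture holds.

\paragraph{Related work.}
The closest work is that of Pardeshi et al.~\cite{PSPS}, and we know of no later improvement of their bounds. We use their model, their lower bound $d-1$ on the VC dimension, and their idea of tracking the exponents at which determinants vanish. Learnability of other decision rules is studied in \cite{PZPR,BE}. Balcan et al.~\cite{BDD} give a general framework for bounding dimension by cutting a parameter space into well-behaved pieces.

Koiran~\cite{K11} proposed the real $\tau$-conjecture, and Briquel and B\"urgisser~\cite{BB} proved it on average for fixed exponents and independent Gaussian coefficients. In our determinants the coefficients are fixed, while the exponents are random and may be dependent. Our count combines small-ball estimates with Jensen's formula, a method in the tradition of Littlewood and Offord~\cite{LO}. Randomly perturbing a worst-case input is the idea of smoothed analysis~\cite{ST}; see \cite{CKKMS} for its relation to margins in learning.

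We pass from counting labelings to covering numbers by Dudley's sampling argument~\cite{D78}. Lee et al.~\cite{LBW} showed that nonconvexity can force slow rates on proper learners under the squared loss. Our lower bounds place $\Theta(d)$ independent nonconvex choices inside one power mean.

\section{Problem Setup}

There are $d\ge2$ individuals, and an action is a utility vector $u\in U=[\umin,\umax]^d$, where $0<\umin<\umax$. We write $r=\umax-\umin$ and $\kappa=\log(\umax/\umin)$. A learner sees $n$ i.i.d.\ examples from an unknown distribution $\mathcal D$. The risk and the empirical risk are $R$ and $\hat R$, and the \emph{excess risk} of a hypothesis is its risk minus the infimum over the class. A learner is \emph{proper} if it outputs a member of the class. Empirical risk minimization (ERM) is proper; if the empirical minimum is not attained, the optimization error is added to our bounds. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\delta\in(0,1)$.

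\paragraph{Power Mean.}
For $w$ in the simplex $\Delta_{d-1}$ and $p\in\R$, let
\[
M(u;w,p)=\Big(\sum_{j=1}^d w_ju_j^p\Big)^{1/p}\quad(p\ne0),\qquad M(u;w,0)=\prod_{j=1}^du_j^{w_j}.
\]
This function is continuous, nondecreasing in each utility, and homogeneous of degree one in $u$. Hence changing every $\log u_j$ by at most $t$ changes $\log M$ by at most $t$. We use two normalized classes with values in $[0,1]$, both indexed by $(w,p)$:
\[
\mathcal F_{\rm id}=\Big\{\frac{M(\cdot;w,p)-\umin}{r}\Big\},\qquad
\mathcal F_{\log}=\Big\{\frac1\kappa\log\frac{M(\cdot;w,p)}{\umin}\Big\}.
\]
The covering number of a class $\mathcal F$ at radius $\varepsilon$ in $L_1(Q)$ is $N(\varepsilon,\mathcal F,Q)$.

\section{Cardinal Social Welfare}

Here an example is $(u,y)\in U\times[\umin,\umax]$, and $R(w,p)=\E(M(u;w,p)-y)^2$. The analysis in \cite{PSPS} goes through the pseudo-dimension. We bound the covering numbers directly.

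\begin{lemma}\label{lem:cover}
Let $\mathcal F$ be $\mathcal F_{\rm id}$ or $\mathcal F_{\log}$. For every probability measure $Q$ on $U$ and every $\varepsilon\in(0,1]$,
\[
\log N(\varepsilon,\mathcal F,Q)\le Cd\log(2/\varepsilon).
\]
\end{lemma}

\begin{proofsketch}
Measure each $u_j^p$ from a suitable end of the utility range. Comparing the power mean with a threshold then amounts to comparing a sum of \emph{nonnegative} terms with $1$, and convexity turns an additive margin into a multiplicative one. As there is no cancellation, only the approximate ratios between terms of the same individual matter. These ratios change only polynomially often as $p$ varies. Appendix~\ref{app:cover} has the details.
\end{proofsketch}

The bound does not involve $\umin$, $\umax$ or any restriction on $p$. It leads to the optimal rate.

\begin{theorem}\label{thm:card}
For the $\ell_2$ loss with unknown weights:
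\begin{enumerate}
\item For every $\mathcal D$, with probability at least $1-\delta$, ERM has excess risk at most
\[
Cr^2\sqrt{\frac{d+\log(1/\delta)}{n}}.
\]
\item If $d\ge4$, then for every $n$ and every proper learner there is a $\mathcal D$ on which the expected excess risk is at least $cr^2\min\{1,\sqrt{d/n}\}$.
\end{enumerate}
\end{theorem}

The two parts are proved in Appendices~\ref{app:upper} and~\ref{app:lower}. Compared with Theorem~3.2(b) of \cite{PSPS}, part (a) removes a factor $\sqrt{\log d\,\log n}$ and replaces $\umax r$ by $r^2$. Part (b) shows that no further improvement is possible for ERM.

\section{Pairwise Preference Between Actions}

An example is now $(u,v,y)\in U\times U\times\{\pm1\}$. The hypothesis $(w,p)$ predicts $+1$ if $M(u;w,p)\ge M(v;w,p)$ and $-1$ otherwise. We call this class $\mathcal C_d$, and $R$ is the probability of a wrong prediction. The \emph{margin} of $(w,p)$ on an example is
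\[
\frac y\kappa\big(\log M(u;w,p)-\log M(v;w,p)\big).
\]
For $\gamma\in(0,1]$, let $R_\gamma$ be the probability that the margin is at most $\gamma$, and let $\hat R_\gamma$ be its empirical version. Let $\VC_\gamma(\mathcal C_d)$ be the largest number of pairs on which every labeling is achieved with all margins greater than $\gamma$.

We use the coordinates $x_j=\kappa^{-1}\log(u_j/\umin)$ and $z_j=\kappa^{-1}\log(v_j/\umin)$, which lie in $[0,1]$, and we put $q=\kappa p$. For $q\neq0$ the prediction is decided by the sign of $q\sum_jw_j(e^{qx_j}-e^{qz_j})$. The set of achievable labelings therefore changes with $q$ only at $0$ and at zeros of determinants of the form
\begin{equation}\label{eq:det}
F(q)=\det\big(e^{qx_{ij}}-e^{qz_{ij}}\big)_{i,j\le k},\qquad k\le d .
\end{equation}
Descartes' rule allows up to $2^kk!-1$ real zeros. The next lemma shows that anything close to this is extremely rare.

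\begin{lemma}\label{lem:zeros}
Let $Z$ be the number of distinct real zeros of \eqref{eq:det}.
\begin{enumerate}
\item If the $2k^2$ exponents are independent and uniform on $[0,1]$, then $\Pr[Z>Cks^2]\le e^{-s}$ for all $s\ge3k\log(2k)$.
\item If they have a joint density on $[0,1]^{2k^2}$ bounded by $e^b$, then $\E Z\le Ck\,(b+k\log(2k))^2$.
\end{enumerate}
\end{lemma}

\begin{proofsketch}
After division by its largest exponential, $F$ is at most $2^kk!$ in absolute value on the whole right half-plane. At a fixed real point it is multi-affine in independent variables, so it is unlikely to be very small. Jensen's formula then gives $O(ks)$ zeros in each dyadic interval. After $O(s)$ such intervals a single term dominates. Appendix~\ref{app:zeros} has the details.
\end{proofsketch}

The \emph{real $\tau$-conjecture}~\cite{K11} states that a nonzero real univariate polynomial which is a sum of $a$ products of $b$ polynomials, each with at most $t$ terms, has at most $(2abt)^C$ distinct real zeros. Only part (c) of the next lemma depends on it.

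\begin{lemma}\label{lem:vc}
\begin{enumerate}
\item $\VC_\gamma(\mathcal C_d)\le C(d+\log\log(e/\gamma))$, and $\VC_\gamma(\mathcal C_d)\ge d-1$ for $\gamma<1/2$.
\item $\VC(\mathcal C_d)\le d\log_2d+O(d\log\log d)$ as $d\to\infty$.
\item If the real $\tau$-conjecture holds, then $\VC(\mathcal C_d)=\Theta(d)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:vc}. Parts (b) and (c) give distribution-free guarantees through the standard bound $C\sqrt{(\VC(\mathcal C_d)+\log(1/\delta))/n}$ on the excess risk of ERM. The following guarantees are unconditional.

\begin{theorem}\label{thm:ord}
For the 0-1 loss with unknown weights:
\begin{enumerate}
\item Suppose that $(x,z)$ has a density on $[0,1]^{2d}$ bounded by $B$. The labels may be arbitrary. With probability at least $1-\delta$,
\[
\sup_{w,p}|R(w,p)-\hat R(w,p)|\le C\sqrt{\frac{d+\log\log(eB)+\log(1/\delta)}{n}},
\]
and the excess risk of ERM is at most twice this bound.
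\item For every $\mathcal D$ and $\gamma\in(0,1]$, with probability at least $1-\delta$, a minimizer $(\hat w,\hat p)$ of $\hat R_\gamma$ satisfies
\[
R(\hat w,\hat p)\le\inf_{w,p}R_\gamma(w,p)+C\sqrt{\frac{d+\log\log(e/\gamma)+\log(1/\delta)}{n}}.
\]
\item For every $n$ and every learner there is a $\mathcal D$, with density at most $20^{2d}$ and with $\inf R_{1/4}=\inf R$, on which the expected excess risk is at least $c\min\{1,\sqrt{d/n}\}$.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:ord}. A bound of the form $d+\log(1/\gamma)$ is what one would expect from rounding the inputs. The second logarithm is the gain from Lemma~\ref{lem:zeros}, and it keeps the order $d$ even at the margin $\gamma=\exp(-2^d)$.

\subsection{Convergence Bounds Under I.I.D.\ Noise}

Suppose that each training label is flipped independently with probability $\rho<1/2$, while risk is still measured on clean labels.

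\begin{theorem}\label{thm:iid}
\begin{enumerate}
\item Under the density assumption of Theorem~\ref{thm:ord}(a), with probability at least $1-\delta$, ERM on the noisy labels has excess risk at most
\[
\frac{C}{1-2\rho}\sqrt{\frac{d+\log\log(eB)+\log(1/\delta)}{n}}.
\]
\item For every $n$ and every learner there is a $\mathcal D$ as in Theorem~\ref{thm:ord}(c) on which the expected excess risk is at least $c\min\{1,\sqrt{d/n}/(1-2\rho)\}$.
\end{enumerate}
\end{theorem}

The proof is also in Appendix~\ref{app:ord}. The learner does not need to know $\rho$.

\section{Pairwise Preference With Logistic Noise}

A hypothesis now includes a temperature $\tau\in[0,\tau_{\max}]$, and its loss is the negative log-likelihood
\[
\log\Big(1+\exp\big(-y\tau(\log M(u;w,p)-\log M(v;w,p))\big)\Big).
\]
As in Theorem~5.1 of \cite{PSPS}, the distribution $\mathcal D$ is arbitrary. Let $\Lambda=\tau_{\max}\kappa$.

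\begin{theorem}\label{thm:log}
For the logistic loss with unknown $w$, $p$ and $\tau$:
\begin{enumerate}
\item With probability at least $1-\delta$, ERM has excess risk at most $C\Lambda\sqrt{(d+\log(1/\delta))/n}$.
\item Let $\Lambda\ge1$ and $b=d\log(2\Lambda)+\log(1/\delta)$. If $n\ge C\Lambda b$, then with probability at least $1-\delta$, ERM has excess risk at most $C\sqrt{\Lambda b/n}$.
\item If $\Lambda\ge1$ and $d\ge4$, then for every $n$ and every proper learner there is a $\mathcal D$ on which the expected excess risk is at least $c\min\{1,\sqrt{\Lambda d/n}\}$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in Appendix~\ref{app:upper}, and part (c) in Appendix~\ref{app:lower}. The gain in (b) comes from the hypothesis $\tau=0$, whose loss is $\log2$. A good hypothesis must do at least as well, so it can rarely incur a loss of order $\Lambda$.

\section{Discussion}

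The main question left open is whether $\VC(\mathcal C_d)=O(d)$ holds unconditionally. Our results constrain a negative answer in two ways. The shattered sets would have doubly exponentially small margins, and their existence would refute the real $\tau$-conjecture. For a positive answer, much less than that conjecture is needed: by \eqref{eq:growth} below, it suffices that every nonzero determinant \eqref{eq:det} have $2^{O(k)}$ real zeros.

A factor $\log(2\Lambda)$ also remains between the sample sizes in parts (b) and (c) of Theorem~\ref{thm:log}. The lower bounds for the $\ell_2$ and logistic losses concern proper learners and arbitrary distributions, so they do not exclude faster rates for improper learners or well-specified models. Finally, our results are statistical, and we do not address the cost of computing an empirical minimizer.

\appendix
\section{Deferred Proofs}

\subsection{Standard Tools}

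Put $\Phi(m)=(2+m/d)^d$. Then $2^d\le\Phi(m)$, $m+d\le\Phi(m)^2$ and $\binom{m+d}d\le\Phi(m)^3$. We write $P$ and $P_n$ for the true and empirical means, and use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item A real exponential sum $\sum_{\nu=1}^Tc_\nu e^{\lambda_\nu q}$ vanishes identically or has at most $T-1$ real zeros~\cite{J}.
\item Any $m$ affine functions on $\R^d$ realize at most $\sum_{k\le d}2^k\binom mk\le\Phi(m)^4$ sign vectors in $\{-,0,+\}^m$. This is the usual bound on the number of faces of a hyperplane arrangement.
\item For a real matrix of full column rank, the signs of the maximal minors determine the set of sign vectors of the column space~\cite[Chapter~3]{OM}.
\item Let $\mathcal L$ be a class of $[0,1]$-valued functions with $\log N(\varepsilon,\mathcal L,P_n)\le V\log(2/\varepsilon)+a$ for all $\varepsilon\in(0,1]$. Here $V\ge1$, and $a\ge0$ may depend on the sample. Then, with probability at least $1-\delta$,
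\[
\sup_{g\in\mathcal L}|P_ng-Pg|\le C\sqrt{(V+\E a+\log(1/\delta))/n}.
\]
This follows from symmetrization, Dudley's entropy integral and the bounded differences inequality~\cite[Chapter~3]{GN}, since $\|g-g'\|_2^2\le\|g-g'\|_1$.
\item Suppose that the entropy bound in (F4) holds with $a=0$ for every probability measure, and that $Pg\le s$ for all $g\in\mathcal L$, where $s\in(0,1]$. Put $b=V\log(2/s)+\log(1/\delta)$. Then, with probability at least $1-\delta$,
\[
\sup_{g\in\mathcal L}|P_ng-Pg|\le C\big(\sqrt{sb/n}+b/n\big).
\]
This is \cite[Proposition~2.1]{GG} combined with Talagrand's inequality~\cite[Chapter~3]{GN}.
\end{enumerate}

The next lemma is Dudley's argument~\cite{D78} in the form we need. A vector in $\{\pm1\}^m$ \emph{extends} a vector in $\{-1,0,1\}^m$ if the two agree wherever the latter is nonzero.

\begin{lemma}\label{lem:sample}
Let $g_1,\dots,g_N$ be $\{-1,0,1\}$-valued functions on a probability space, with $\Pr[g_ig_j=-1]\ge\varepsilon>0$ for $i\ne j$. For $m$ independent sample points, let $K_m$ be the least number of vectors needed to extend the restrictions of all the $g_i$. Suppose that $\E K_m\le A\,\Phi(m)^L$ for all $m\geq1$, where $A,L\ge1$. Then $\log N\le C_L(d\log(2/\varepsilon)+\log A)$, where $C_L$ depends only on $L$.
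\end{lemma}

\begin{proof}
Take $m=\lceil(2\log N+1)/\varepsilon\rceil$. With probability at least $1-N^2e^{-\varepsilon m}\ge1/2$, every two of the functions take opposite values at some sample point, and then $K_m\ge N$. Thus $N\le2A\,\Phi(m)^L$. With $t=(\log N)/d$ we have $2+m/d\le(2t+4)/\varepsilon$, so
\[
t\le\frac{\log(2A)}d+L\log(1/\varepsilon)+L\log(2t+4).
\]
The last term is at most $t/2$ plus a constant depending on $L$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

It suffices to bound the size of a finite subset of $\mathcal F$ whose pairwise $L_1(Q)$ distances exceed $\varepsilon$. By continuity we may assume that none of its members has $p\in\{0,1\}$.

\paragraph{Convex generators.}
Parametrize a single utility by $x\in[0,1]$. For $\mathcal F_{\rm id}$ put $u(x)=\umin+rx$ and $p_0=1$. For $\mathcal F_{\log}$ put $u(x)=\umin e^{\kappa x}$ and $p_0=0$. Define
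\[
g_p(x)=u(x)^p-\umin^p\quad(p>p_0),\qquad g_p(x)=\frac{\umax^p-u(1-x)^p}{p}\quad(p<p_0).
\]
In each case $g_p$ is convex and strictly increasing, with $g_p(0)=0$. We treat the two ranges of $p$ separately, which costs a factor of two. In the second range we replace each $x_j$ by $1-x_j$ and each $f\in\mathcal F$ by $1-f$. In both ranges the function $f$ with parameters $(w,p)$ then satisfies
\[
g_p(f(x))=\sum_jw_jg_p(x_j).
\]

Let $\gamma=\varepsilon/4$. Give a point $(x,t)$, with $t\in(0,1)$, the label $+1$ if $f(x)\ge t+\gamma$, the label $-1$ if $f(x)\le t-\gamma$, and the label $0$ otherwise. If $x$ is drawn from $Q$ and $t$ is uniform, two functions at distance more than $\varepsilon$ give opposite labels with probability at least $\varepsilon-2\gamma=\varepsilon/2$. By Lemma~\ref{lem:sample}, it is enough to show that on any $m$ points $(x_i,t_i)$ all these labelings are extended by at most $\gamma^{-2}\Phi(m)^C$ vectors.

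Put $b_{ij}(p)=g_p(x_{ij})/g_p(t_i)\ge0$. Since $g_p(x)/x$ is nondecreasing,
\begin{equation}\label{eq:mult}
\text{label }+1\ \Rightarrow\ \sum_jw_jb_{ij}(p)\ge1+\gamma,\qquad
\text{label }-1\ \Rightarrow\ \sum_jw_jb_{ij}(p)\le1-\gamma .
\end{equation}

\paragraph{Cells of exponents.}
Let $\eta=\gamma/4$, and let $K\le Cd/\gamma^2$ be the least integer with $(1+\eta)^K\ge2d/\eta$. Call the numbers $(1+\eta)^k$, for integers $|k|\le K$, \emph{levels}. Consider the ratios $b_{ij}(p)/b_{i'j}(p)$ with $x_{ij},x_{i'j}>0$. After clearing denominators, equating a ratio to a level gives an exponential sum in $p$ with at most eight terms. By (F1), the range of $p$ therefore splits into at most $Cm^2dK$ cells, on each of which every ratio has a fixed order relation with every level. Choose one representative in each cell.

Fix $(w,p)$, and let $p'$ represent the cell of $p$. We construct $w'\in\R^d$ such that $\sum_jw'_jb_{ij}(p')-1$ has the sign of the $i$th label whenever that label is nonzero.

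Write $a_{ij}=w_jb_{ij}(p)$, and call this entry \emph{visible} if $a_{ij}\ge\eta/d$. If column $j$ has no visible entry, set $w'_j=0$. Otherwise let $a_{i_0j}$ be its smallest visible entry, and set
\[
a^*=\min\{a_{i_0j},2\},\qquad w'_j=\frac{a^*}{b_{i_0j}(p')},\qquad \varrho_i=\frac{b_{ij}}{b_{i_0j}} .
\]
The new entries are $a'_{ij}=w'_jb_{ij}(p')=a^*\varrho_i(p')$. We have $\eta/d\le a^*\le2$ and $a^*\varrho_i(p)\le a_{ij}$.

Suppose that row $i$ has label $-1$. Then $a_{ij}\le1$, so $\varrho_i(p)\le d/\eta$. Comparison with the smallest level that is at least $\varrho_i(p)$ gives $\varrho_i(p')\le\max\{(1+\eta)\varrho_i(p),\eta/(2d)\}$. Hence $a'_{ij}\le(1+\eta)a_{ij}+\eta/d$. This inequality is trivial when $w'_j=0$ or $x_{ij}=0$. By \eqref{eq:mult},
\[
\sum_ja'_{ij}\le(1+\eta)(1-\gamma)+\eta<1.
\]

Suppose that row $i$ has label $+1$. For a visible entry we have $\varrho_i(p)\ge1$ and $a^*\varrho_i(p)\ge\min\{a_{ij},2\}$. Comparison with the largest level that is at most $\varrho_i(p)$ gives $\varrho_i(p')\ge\min\{\varrho_i(p)/(1+\eta),2d/\eta\}$. Hence $a'_{ij}\ge\min\{a_{ij},2\}/(1+\eta)$. By \eqref{eq:mult}, the visible entries of the row sum to at least $1+\gamma-\eta=1+3\eta$, so
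\[
\sum_ja'_{ij}\ge\frac{1+3\eta}{1+\eta}>1 .
\]

By (F2), each representative $p'$ contributes at most $\Phi(m)^4$ sign vectors as $w'$ varies. The total is at most $Cm^2d^2\gamma^{-2}\Phi(m)^4\le\gamma^{-2}\Phi(m)^C$, as required.\qed

\subsection{Proofs of Theorem~\ref{thm:card}(a) and Theorem~\ref{thm:log}(a), (b)}\label{app:upper}

The squared loss divided by $r^2$ takes values in $[0,1]$ and is $2$-Lipschitz in $f\in\mathcal F_{\rm id}$. The excess risk of ERM is at most twice the uniform deviation. Theorem~\ref{thm:card}(a) thus follows from Lemma~\ref{lem:cover} and (F4).

For the logistic loss, write $\ell(t)=\log(1+e^t)$ and $\lambda=\tau\kappa\in[0,\Lambda]$. The loss is $\ell(-y\lambda(f(u)-f(v)))$ with $f\in\mathcal F_{\log}$. It ranges over an interval of length $\ell(\Lambda)-\ell(-\Lambda)=\Lambda$, and $\ell$ is $1$-Lipschitz. Cover $f$ by Lemma~\ref{lem:cover}, applied to the average of the laws of $u$ and $v$, and cover $\lambda$ by a grid. This shows that the losses divided by $\Lambda$ have entropy at most $Cd\log(2/\varepsilon)$ under every probability measure. After subtracting a constant, (F4) gives Theorem~\ref{thm:log}(a).

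For part (b) we localize, as in \cite{BBM}. Let $\mathcal L$ consist of the losses divided by $2\Lambda$, which lie in $[0,1]$ because $\Lambda\ge1$. Put $s=1/\Lambda$ and
\[
\mathcal L_s=\{\alpha g:\ g\in\mathcal L,\ \alpha\in[0,1],\ P(\alpha g)\le s\}.
\]
This class also has entropy at most $Cd\log(2/\varepsilon)$. By (F5), if $n\ge C\Lambda b$ with a large enough constant, then with probability at least $1-\delta$,
\[
\Xi:=\sup_{g\in\mathcal L_s}|P_ng-Pg|\le C\sqrt{sb/n}\qquad\text{and}\qquad\Xi\le s/2 .
\]
The choice $\tau=0$ gives the constant function $(s/2)\log2$ in $\mathcal L$. So the empirical minimizer $\hat g$ has $P_n\hat g<s/2$. If $P\hat g>s$, then $(s/P\hat g)\hat g$ belongs to $\mathcal L_s$, has mean $s$, and has empirical mean below $s/2$. This contradicts $\Xi\le s/2$, so $\hat g\in\mathcal L_s$. The infimum of $Pg$ over $\mathcal L$ is below $s$, so it is approached within $\mathcal L\cap\mathcal L_s$. The excess risk is therefore at most $2\Lambda\cdot2\Xi\le C\sqrt{\Lambda b/n}$.\qed

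\subsection{Proof of Lemma~\ref{lem:zeros}}\label{app:zeros}

\paragraph{Part (a).}
Expand $F(q)=\sum_{\nu=1}^T\pm e^{q\lambda_\nu}$, where $T=2^kk!$. Each $\lambda_\nu$ is a sum of $k$ of the random exponents, and different indices $\nu$ use different sets of them. Let $\lambda=\max_\nu\lambda_\nu$ and $G(q)=e^{-q\lambda}F(q)$. Since $0\le\lambda-\lambda_\nu\le k$,
\begin{equation}\label{eq:half}
|G(q)|\le Te^k\qquad\text{for all complex $q$ with }\operatorname{Re}q\ge-1 .
\end{equation}
The assumption on $s$ gives $s\ge2$ and $k\le T\le e^s$. We first count the zeros in $[0,\infty)$.

\emph{Large $q$.} For $\nu\ne\nu'$, the difference $\lambda_\nu-\lambda_{\nu'}$ contains some exponent with coefficient $\pm1$. Hence $\Pr[|\lambda_\nu-\lambda_{\nu'}|\le e^{-5s}]\le2e^{-5s}$. Outside an event of probability $T^2e^{-5s}\le e^{-3s}$, all these differences exceed $e^{-5s}$. In that case $|G(q)|\ge1-Te^{-2s}>0$ for all real $q\ge q_1:=2se^{5s}$.

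\emph{A small-ball estimate.} We claim that for fixed real $q\ge1$ and $\eta\in(0,1/2]$,
\begin{equation}\label{eq:ball}
\Pr[|G(q)|<\eta^k]\le3kT\eta .
\end{equation}
By a union bound over the index attaining the maximum, it suffices to prove $\Pr[|e^{-q\lambda_\nu}F(q)|<\eta^k]\le3k\eta$ for each $\nu$. Write $\lambda_\nu=\xi_1+\dots+\xi_k$ and condition on all the other exponents. Then $e^{-q\lambda_\nu}F(q)$ is a multi-affine polynomial in the independent variables $Y_i=e^{-q\xi_i}$. Its constant term is $\pm1$, because only the $\nu$th term of $F$ involves all of $\xi_1,\dots,\xi_k$.

Let $W_i$ be this polynomial with $Y_{i+1},\dots,Y_k$ set to zero. Then $W_0=\pm1$ and $W_i=W_{i-1}+Y_iD_i$, where $W_{i-1}$ and $D_i$ depend only on $Y_1,\dots,Y_{i-1}$. The inequality $|W_i|<\eta|W_{i-1}|$ is impossible if $W_{i-1}D_i=0$. Otherwise it forces $Y_i$ to lie between $(1-\eta)|W_{i-1}/D_i|$ and $(1+\eta)|W_{i-1}/D_i|$. This confines $\xi_i$ to an interval of length $q^{-1}\log\frac{1+\eta}{1-\eta}\le3\eta$. A union bound over $i$ proves \eqref{eq:ball}.

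\emph{Counting.} Apply \eqref{eq:ball} with $\eta=e^{-8s}$ at the points $q=2^l$ for $0\le l\le\lceil\log_2q_1\rceil$. There are at most $12s$ of them. Outside an event of probability $36se^{-6s}\le e^{-3s}$, we have $|G(2^l)|\ge e^{-8ks}$ at all of them.

By Jensen's formula, an entire function bounded by $A$ on a disc with center $q_0$ has at most $\log_2(A/|G(q_0)|)$ zeros in the concentric closed disc of half the radius, where $G$ denotes the function. We use the disc with center $1$ and radius $2$, and for $l\ge1$ the disc with center and radius $2^l$. All of them lie in the region of \eqref{eq:half}, and the half-size discs cover $[0,q_1]$. Each half-size disc contains at most $\log_2(Te^{k+8ks})\le Cks$ zeros. So $F$ has at most $Cks^2$ zeros in $[0,\infty)$, except with probability $2e^{-3s}$.

Replacing every exponent $\xi$ by $1-\xi$ preserves the distribution and turns $F(q)$ into $e^{kq}F(-q)$. The same bound thus holds on $(-\infty,0]$, and the total failure probability is at most $4e^{-3s}\le e^{-s}$.

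\paragraph{Part (b).}
The density bound gives $\Pr[Z>Cks^2]\le e^{b-s}$ for $s\ge3k\log(2k)$. Integrating this tail from $s=b+3k\log(2k)$ gives the claim.\qed

\subsection{Proof of Lemma~\ref{lem:vc}}\label{app:vc}

Given $m$ pairs, let $H(q)$ be the $m\times d$ matrix with entries $e^{qx_{ij}}-e^{qz_{ij}}$. It has at most $\binom{m+d}d\le\Phi(m)^3$ square minors. Let $Y$ be the total number of real zeros of those minors that do not vanish identically. We claim that
\begin{equation}\label{eq:growth}
\text{$\mathcal C_d$ induces at most $(2Y+3)\,\Phi(m)^4$ labelings of the pairs.}
\end{equation}

The zeros, together with $0$, cut $\R$ into at most $2Y+3$ points and open intervals. Stack $H(q)$ on the identity matrix $I_d$. Each maximal minor of the result is $\pm1$ or, up to sign, a square minor of $H(q)$, so its sign is constant on each piece. By (F3), the set of sign vectors of $(H(q)w,w)$, for $w\in\R^d$, is constant on each piece. Whether $w$ is a positive multiple of a point of the simplex can be read from the last $d$ signs. Hence all $q$ in a piece give the same set of labelings. For any one $q$, including $q=0$, the labels are determined by the signs of $m$ linear functions of $w$. Now (F2) proves \eqref{eq:growth}.

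We also note that $2^m\le A\,\Phi(m)^7$, with $A\ge1$, implies $m\le C(d+\log A)$. Indeed, $7d\log_2(2+m/d)\le m/2+Cd$.

\paragraph{Part (a).}
Take $m$ pairs shattered with margins greater than $\gamma$. Add independent uniform noise from $[-\gamma/2,\gamma/2]$ to every $x_{ij}$ and $z_{ij}$. Each margin changes by at most $\gamma$, so the perturbed pairs are always shattered. Their coordinates lie in $[-1/2,3/2]$. Mapping this interval affinely onto $[0,1]$ does not change the number of zeros of any minor. The exponents of a $k\times k$ minor then have joint density at most $(2/\gamma)^{2k^2}$. By Lemma~\ref{lem:zeros}(b), $\E Y\le Cd^5\log^2(e/\gamma)\,\Phi(m)^3$. Taking expectations in \eqref{eq:growth} gives
\[
2^m\le Cd^5\log^2(e/\gamma)\,\Phi(m)^7,
\]
which proves the upper bound.

For the lower bound, use the $d-1$ pairs
\begin{equation}\label{eq:pairs}
x=e_j,\qquad z=(1/2,\dots,1/2),\qquad 1\le j<d,
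\end{equation}
where $e_j$ is the $j$th unit vector. For $S\subseteq[d-1]$, take $w$ uniform on $S\cup\{d\}$ and let $q\to\infty$. The normalized log-welfare of $e_j$ is $0$ for $j\notin S$, and at least $1-(\log d)/q$ for $j\in S$. So every labeling is achieved with margins tending to $1/2$.

\paragraph{Part (b).}
By (F1), $Y\le2^dd!\,\Phi(m)^3$. A shattered set therefore satisfies $2^m\le C2^dd^d\,\Phi(m)^7$. This first gives $m=O(d\log d)$. Substituting that bound into $\Phi(m)$ gives $m\le d\log_2d+O(d\log\log d)$.

\paragraph{Part (c).}
The lower bound follows from (a). For the upper bound, take a shattered set and fix one hypothesis for each labeling. Increasing all the $x_{ij}$ by the same small amount makes every required inequality strict. We may then perturb all coordinates to nonnegative rationals, with a common denominator $D$, and the set remains shattered. The entries of $H(q)$ are now polynomials in $X=e^{q/D}$ with at most two terms.

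We apply the usual reduction to depth four~\cite{AV,K12}. By \cite{MV}, a $k\times k$ determinant is an entry of a product of $O(k)$ matrices of order $O(k^2)$, whose entries are affine functions of the original entries. Group the factors into $O(\sqrt k)$ runs of length at most $\lceil\sqrt k\rceil$. An entry of the product of one run has at most $(2k^2+1)^{\lceil\sqrt k\rceil}$ terms as a polynomial in $X$. Summing over the indices between consecutive runs writes the determinant as a sum of $(2k)^{O(\sqrt k)}$ products of $O(\sqrt k)$ such polynomials.

Under the conjecture, every nonzero minor thus has at most $(2d)^{O(\sqrt d)}\le2^{Cd}$ real zeros. By \eqref{eq:growth}, $2^m\le2^{Cd}\Phi(m)^7$, so $m=O(d)$.\qed

\subsection{Proofs of Theorems~\ref{thm:ord} and~\ref{thm:iid}}\label{app:ord}

\paragraph{Theorem~\ref{thm:ord}(a).}
We may assume $n\ge d$, since otherwise the bound is trivial. Form the $n\times d$ matrix $H(q)$ of the sample. Let $\bar Z_k$ be the average number of real zeros of its $k\times k$ minors, counting $0$ for a minor that vanishes identically, and let $\bar Z=\sum_{k\le d}\bar Z_k$. The exponents of a $k\times k$ minor have joint density at most $B^k$. Lemma~\ref{lem:zeros}(b) gives
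\[
\E\bar Z\le Cd^4(\log B+\log(2d))^2.
\]

Now fix the sample and draw $m$ of its rows independently and uniformly. A minor of the resulting matrix either repeats a row, and so vanishes identically, or uses a uniformly random set of rows. For this subsample, the expectation of $Y$ is therefore at most $\sum_k\binom mk\binom dk\bar Z_k\le\Phi(m)^3\bar Z$. By \eqref{eq:growth}, the expected number of labelings is at most $(2\bar Z+3)\Phi(m)^7$.

Apply Lemma~\ref{lem:sample} to hypotheses that pairwise disagree on more than an $\varepsilon$ fraction of the sample. It shows that the class $\mathcal L$ of 0-1 losses satisfies
\[
\log N(\varepsilon,\mathcal L,P_n)\le Cd\log(2/\varepsilon)+C\log(3+\bar Z).
\]
By concavity, $\E\log(3+\bar Z)\le C(d+\log\log(eB))$. The claim follows from (F4).

\paragraph{Theorem~\ref{thm:ord}(b).}
For the analysis only, modify each example as follows. Subtract $y\gamma/2$ from every $x_j$, and then add independent uniform noise from $[-\gamma/5,\gamma/5]$ to every $x_j$ and $z_j$. For every hypothesis, this lowers the margin by an amount between $\gamma/10$ and $9\gamma/10$. If $R'$ and $\hat R'$ denote the 0-1 risks for the modified examples, then
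\[
R\le R'\qquad\text{and}\qquad\hat R'\le\hat R_\gamma .
\]
The modified coordinates lie in $[-1,2]$. After rescaling to $[0,1]$, which corresponds to a larger utility range, their density is at most $B=(8/\gamma)^{2d}$. Here $\log\log(eB)\le C(d+\log\log(e/\gamma))$. By part (a), with probability at least $1-\delta/2$, all hypotheses satisfy
\[
R\le\hat R_\gamma+C\sqrt{(d+\log\log(e/\gamma)+\log(2/\delta))/n}.
\]
Fix a hypothesis whose $R_\gamma$ is within $1/\sqrt n$ of the infimum. By Hoeffding's inequality, with probability at least $1-\delta/2$ its $\hat R_\gamma$ exceeds its $R_\gamma$ by at most $\sqrt{\log(2/\delta)/(2n)}$. The minimizer of $\hat R_\gamma$ does at least as well empirically, and the claim follows.

\paragraph{Theorem~\ref{thm:iid}(a).}
The risk under noisy labels equals $\rho+(1-2\rho)R$, and the noise does not affect the law of $(x,z)$. Apply Theorem~\ref{thm:ord}(a) to the noisy distribution and divide by $1-2\rho$.

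\paragraph{Theorem~\ref{thm:iid}(b) and Theorem~\ref{thm:ord}(c).}
The second statement is the case $\rho=0$ of the first, which we prove by the standard hypercube argument. For each pair in \eqref{eq:pairs}, take a cube of side $1/20$ in $[0,1]^{2d}$ that contains it. These cubes are disjoint, and every labeling that is constant on each cube is achieved with margins greater than $1/4$. Let $(x,z)$ be uniform on their union. Draw $\sigma\in\{\pm1\}^{d-1}$ uniformly, and let the clean label have mean $\sigma_j\eta$ on cube $j$, where
\[
\eta=\tfrac13\min\big\{1,\sqrt{(d-1)/n}\,/(1-2\rho)\big\}.
\]
Both $\inf R$ and $\inf R_{1/4}$ equal the Bayes risk.

Flipping one $\sigma_j$ changes the law of a noisy example by at most $3\eta^2(1-2\rho)^2/(d-1)$ in Kullback--Leibler divergence. By Pinsker's inequality, it changes the law of the sample by at most $1/2$ in total variation. So any learner disagrees with $\sigma_j$ on at least a quarter of cube $j$ in expectation. Its expected excess risk, averaged over $\sigma$, is at least $\eta/4$.\qed

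\subsection{Proofs of Theorem~\ref{thm:card}(b) and Theorem~\ref{thm:log}(c)}\label{app:lower}

We treat the two losses together.
\begin{itemize}
\item In the cardinal case, divide the loss by $r^2$, let $f\in\mathcal F_{\rm id}$, and set $\ell(t)=t^2$ and $\lambda=\Lambda=1$.
\item In the logistic case, let $f\in\mathcal F_{\log}$, $\ell(t)=\log(1+e^t)$ and $\lambda=\tau\kappa\in[0,\Lambda]$.
\end{itemize}
In both cases $\ell$ is increasing, convex and $2$-Lipschitz on $[0,\Lambda]$.

\paragraph{Two-valued utility vectors.}
For $S\subseteq[d]$, let $u^S$ equal $\umax$ on $S$ and $\umin$ elsewhere, and write $f_S=f(u^S)$. Then $f_S=\psi_p(\sum_{j\in S}w_j)$ for an increasing bijection $\psi_p$ of $[0,1]$. For fixed $t>0$ we have $\psi_p(t)\to1$ as $p\to\infty$.

The function $s\mapsto\psi_p(e^s)$ is convex for $s\le0$. To see this, note that for $p\ne0$ and total weight $e^s$ on $S$,
\[
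\log\frac{M}{\umin}=\frac1p\log\big(1+(e^{p\kappa}-1)e^s\big).
\]
For $p>0$ this is convex in $s$. For $p<0$ it is a power series in $e^s$ with nonnegative coefficients, and for $p=0$ the left side is $\kappa e^s$. Exponentiation preserves convexity, which covers $\mathcal F_{\rm id}$.

Put $\zeta=1-\psi_p(1/2)$. Convexity gives $\psi_p(t)-\psi_p(t/2)\le\zeta$ for all $t\in[0,1]$. Of any two distinct individuals $i$ and $j$, one has at least half of their joint weight, and one has weight at most $1/2$. Therefore
\begin{equation}\label{eq:max}
f_{\{i,j\}}\le\max\{f_{\{i\}},f_{\{j\}}\}+\zeta,\qquad \min\{f_{\{i\}},f_{\{j\}}\}\le1-\zeta .
\end{equation}

\paragraph{The distributions.}
A \emph{low test} on $S$ is the example $(u^S,\umin)$ in the cardinal case and $(u^S,u^\emptyset,-1)$ in the logistic case. Its loss is $\ell(\lambda f_S)$. A \emph{high test} on $S$ is $(u^S,\umax)$ or $(u^S,u^{[d]},+1)$, respectively. Its loss is $\ell(\lambda(1-f_S))$. The \emph{anchor} is $(u^\emptyset,\umin)$, with loss $0$, or $(e^{\kappa/\Lambda}u^\emptyset,u^\emptyset,+1)$, with loss $\ell(-\lambda/\Lambda)$.

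Let $m=\lfloor(d-2)/2\rfloor\ge d/5$, and choose disjoint pairs $\{i_k,j_k\}\subseteq[d-2]$ for $k\le m$. Put
\[
\theta=\frac1{24\Lambda},\qquad \eta=\frac1{48}\min\Big\{1,\sqrt{\frac m{\theta n}}\Big\}.
\]
For $\sigma\in\{\pm1\}^m$, the distribution $\mathcal D_\sigma$ assigns the following probabilities:
\begin{itemize}
\item $1/2-\theta$ to the anchor, and $1/4$ to each of the high tests on $\{d-1\}$ and $\{d\}$;
\item for each $k$, $\theta(1+\sigma_k\eta)/(4m)$ to the low test on $\{i_k\}$, $\theta(1-\sigma_k\eta)/(4m)$ to the low test on $\{j_k\}$, and $\theta/(2m)$ to the high test on $\{i_k,j_k\}$.
\end{itemize}
Write $a(\lambda)$ for the contribution of the anchor. The risk is
\[
R_\sigma=a(\lambda)+\frac14\sum_{j=d-1}^d\ell\big(\lambda(1-f_{\{j\}})\big)+\frac\theta{4m}\sum_{k=1}^m(L_k+\sigma_k\eta A_k),
\]
where
\[
L_k=\ell(\lambda f_{\{i_k\}})+\ell(\lambda f_{\{j_k\}})+2\ell\big(\lambda(1-f_{\{i_k,j_k\}})\big),\qquad
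A_k=\ell(\lambda f_{\{i_k\}})-\ell(\lambda f_{\{j_k\}}).
\]
Note that $|A_k|\le\Lambda$. Let $\bar A=\sum_k|A_k|/(m\Lambda)$, and let $\mathcal E$ be the excess risk. We show that a good hypothesis must favor one member of many pairs, and that it pays for favoring the wrong one.

\paragraph{The cost of a wrong choice.}
Exchanging $w_{i_k}$ and $w_{j_k}$ negates $A_k$ and changes nothing else in $R_\sigma$. Doing so for every $k$ with $\sigma_kA_k>0$ shows that
\begin{equation}\label{eq:swap}
\mathcal E\ge\frac{\theta\eta}{4m}\sum_k\big(|A_k|+\sigma_kA_k\big).
\end{equation}

\paragraph{The cost of making no choice.}
Let $t=\max\{f_{\{i_k\}},f_{\{j_k\}}\}$. By \eqref{eq:max} and the convexity of $\ell$,
\[
L_k\ge2\ell(\lambda t)-|A_k|+2\ell(\lambda(1-t))-4\lambda\zeta\ge4\ell(\lambda/2)-|A_k|-4\lambda\zeta .
\]
Applying the second part of \eqref{eq:max} to the individuals $d-1$ and $d$, we obtain
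\[
R_\sigma\ge a(\lambda)+\tfrac12\ell(0)+\theta\ell(\lambda/2)+\Big[\tfrac14\big(\ell(\lambda\zeta)-\ell(0)\big)-\theta\lambda\zeta\Big]-\tfrac12\theta\Lambda\bar A .
\]
In the cardinal case the bracket is $\zeta^2/4-\theta\zeta\ge-\theta^2=-\theta\Lambda/24$. In the logistic case it is nonnegative, because $\ell(t)-\ell(0)\ge t/2$. In that case $a(\lambda)+\theta\ell(\lambda/2)$ is also decreasing on $[0,\Lambda]$, since its derivative is at most $-\frac{11}{24(1+e)\Lambda}+\frac1{48\Lambda}<0$. With $R^\circ=a(\Lambda)+\frac12\ell(0)+\theta\ell(\Lambda/2)$, both cases give
\[
R_\sigma\ge R^\circ-\theta\Lambda\big(\tfrac1{24}+\tfrac12\bar A\big).
\]

For comparison, take $\lambda=\Lambda$ and $t\in(0,1)$. In each pair, give weight $\psi_p^{-1}(t)$ to one member and weight $0$ to the other, choosing the member so that $\sigma_kA_k\le0$. Split the remaining weight equally between $d-1$ and $d$. This is feasible for large $p$, because $\psi_p^{-1}(t)\to0$, and then $f_{\{d-1\}}=f_{\{d\}}\to1$. Each pair has $L_k=\ell(\Lambda t)+\ell(0)+2\ell(\Lambda(1-t))$.

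In the cardinal case, $t=2/3$ gives $L_k=4\ell(1/2)-1/3$. In the logistic case, $t\to1$ gives
\[
L_k\to\ell(\Lambda)+3\ell(0)\le4\ell(\Lambda/2)-\Lambda/2 .
\]
The last inequality follows by integrating $2\ell'(\lambda/2)-\ell'(\lambda)\ge\ell'(0)=1/2$, which holds because $\ell'$ is concave on $[0,\infty)$. In both cases $\inf R_\sigma\le R^\circ-\theta\Lambda/12$, and therefore
\begin{equation}\label{eq:sym}
\mathcal E\ge\theta\Lambda\big(\tfrac1{24}-\tfrac12\bar A\big).
\end{equation}

\paragraph{Conclusion.}
Draw $\sigma$ uniformly and evaluate these quantities at the output of a proper learner. Flipping $\sigma_k$ changes $\mathcal D_\sigma$ by
\[
\frac{\theta\eta}{2m}\log\frac{1+\eta}{1-\eta}\le\frac{2\theta\eta^2}m
\]
in Kullback--Leibler divergence. By Pinsker's inequality, it changes the law of the sample by at most $\eta\sqrt{\theta n/m}\le1/48$ in total variation. Hence $\E[\sigma_kA_k]\ge-\Lambda/48$.

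If $\E\bar A\ge1/24$, then \eqref{eq:swap} gives $\E\mathcal E\ge\theta\Lambda\eta/192$. Otherwise \eqref{eq:sym} gives $\E\mathcal E\ge\theta\Lambda/48$. Since $\theta\Lambda=1/24$ and $m\ge d/5$, some $\sigma$ has expected excess risk at least $c\min\{1,\sqrt{\Lambda d/n}\}$. In the cardinal case, multiplying by $r^2$ restores the original scale.\qed

\end{document}
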